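# From a non-Markovian system to the spatially inhomogeneous Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the BBGKY hierarchy, truncated at the level of pair correlations, converges in the weak-coupling limit to the nonlinear, spatially inhomogeneous Landau equation. The data may be large. Convergence holds in weighted Sobolev norms, with an explicit rate, on every time interval on which the Landau equation has a regular solution. We keep both the singularity at small relative velocities and the singular mean-field term, and we allow short-range potentials with singularities from logarithmic up to, but excluding, Coulombian. The proof rests on a comparison principle for the memory operator. The truncation itself is not justified here.

## 1 Introduction

A kinetic equation is meant to describe the cumulative effect of many collisions in a Hamiltonian particle system. For the Boltzmann equation this is a theorem, due to Lanford [13] for short times and to Deng, Hani and Ma [7] for as long as the limit equation has a regular solution. For the Landau equation the corresponding problem is open. One considers particles evolving by

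$$\dot X_i=V_i,\qquad \dot V_i=-\varepsilon^\beta\sum_{j\ne i}\nabla\phi(X_i-X_j),\tag{1.1}$$

at density $\varepsilon^{1-2\beta}$, where $\beta\in(0,1)$. The classical weak-coupling limit is $\beta=1/2$. On time and length scales $1/\varepsilon$, the one-particle function is expected to solve

$$Df=\nabla_v\cdot\int a(v-v')\big(f(v')\nabla_vf(v)-f(v)\nabla_vf(v')\big)\,dv',\qquad D:=\partial_t+v\cdot\nabla_x.\tag{1.2}$$

Here $a(w)=\Lambda|w|^{-1}\Pi_w^\perp$, the matrix $\Pi_w^\perp$ is the projection onto $w^\perp$, and $\Lambda=\pi^2\int_0^\infty r^3\hat\phi(r)^2\,dr$.

Bogolyubov's argument for (1.2) has two steps [3]. In the first, one writes the two-particle function as $f_\varepsilon\otimes f_\varepsilon+\varepsilon^\beta g_\varepsilon$ and keeps only the leading terms in the equation for $g_\varepsilon$. Let $t,x$ be the macroscopic time and position, $y$ the microscopic relative position, and $w$ the relative velocity. With $\delta=\varepsilon^{1-\beta}$, the result is

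$$\begin{aligned}Df_\varepsilon&=\delta\,\mathcal E[f_\varepsilon]\cdot\nabla_vf_\varepsilon+\nabla_v\cdot\iint\nabla\phi(y)\,g_\varepsilon\,dy\,dw,\\ \varepsilon Dg_\varepsilon+w\cdot\nabla_yg_\varepsilon&=\nabla\phi(y)\cdot S_\varepsilon[f_\varepsilon,f_\varepsilon],\qquad g_\varepsilon|_{t=0}=0,\end{aligned}\tag{1.3}$$

where $\rho[h]=\int h\,dv$ and

$$\mathcal E[h]=\int\phi(y)\,\nabla_x\rho[h](t,x-\varepsilon y)\,dy,$$

$$S_\varepsilon[h,u]=h(t,x-\varepsilon y,v-w)\,\nabla_vu(t,x,v)-u(t,x,v)\,\nabla_vh(t,x-\varepsilon y,v-w).$$

The first line of (1.3) is the exact first BBGKY equation. The second omits the three-particle correlation and the forces acting on $g_\varepsilon$, including screening. These terms are formally of lower order, and the truncation is the one used in [16]. The equations (1.3) are reversible in time. The second step of Bogolyubov's argument asserts that $g_\varepsilon$ becomes a functional of the instantaneous one-particle function, so that $f_\varepsilon$ converges to a solution of the irreversible equation (1.2).

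Bobylev, Pulvirenti and Saffirio [1] proved that the first iterate of a related hierarchy with memory is consistent with (1.2). Velázquez and Winter [16] gave the first convergence theorem on macroscopic times. It concerns spatially homogeneous data close to a Maxwellian, a short time interval and one explicit potential. Small relative velocities are cut out, and the convergence is along a subsequence, without a rate. Winter [17] removed the cutoff and retained the other restrictions.

Other rigorous derivations address different regimes: linear or linearized equations near the Boltzmann–Grad limit [6, 14], a tagged particle in a free gas [2], mean-field systems on times shorter than the kinetic time [8], and stochastic particle systems [9].

In this paper we carry out Bogolyubov's second step for spatially inhomogeneous data of arbitrary size. If $f$ is a regular solution of (1.2) on $[0,T]$, then (1.3) with the same datum is uniquely solvable on $[0,T]$ for small $\varepsilon$, and

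$$f_\varepsilon-f=O(\varepsilon^{1-\beta})\qquad\text{for every }\beta\in(0,1).$$

If the mean-field term is omitted, the error is $O(\varepsilon)$, which is optimal. To our knowledge this is the first convergence result for (1.3) with spatial dependence.

Spatial dependence creates three difficulties.

1. The coefficient of the memory term is transported along the trajectory of the collision partner. In [16, 17] it is frozen at its initial value and the Laplace transform is applied. This is not available for a large solution on a long interval.
2. The two colliding particles are at different positions. At spatial frequencies of order $1/\varepsilon$, which enter every top-order estimate, the shift $\varepsilon y$ is not a small perturbation.
3. As $\varepsilon\to0$, the field $\mathcal E[f]$ approaches a multiple of $\nabla_x\rho[f]$, so the mean-field term loses a derivative.

The main new tool is an identity showing that the quadratic form of the memory operator is *monotone* in its coefficient (Lemma 3.3). It reduces coercivity for a variable coefficient to coercivity for a constant one, and it needs only a bound on $Df_\varepsilon$.

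We take from [16] the idea of a time-averaged, anisotropic dissipation measured in Laplace variables. We also use Galilean vector fields, as in [15], and velocity weights that depend on the number of derivatives, as in [10]. The averaging lemma for the mean-field term adapts arguments from [4, 5, 11].

Our result falls short of a derivation of (1.2) from (1.1). We do not estimate the terms omitted from (1.3), so the first step of Bogolyubov's argument remains open.

Section 2 contains the main results and some preliminary facts. Section 3 studies the memory operator with a given coefficient. Section 4 proves the nonlinear a priori estimate, and Section 5 completes the proofs.

## 2 Main results, notation and auxiliary lemmas

### 2.1 Formulation of the main results

All functions are $2\pi$-periodic in $x$. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and use the unitary Fourier transform for $\phi$.

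**Notation 2.1.** The potential $\phi$ is real and radial, and $\hat\phi$ is smooth. For some $\sigma\in[0,1)$,

$$|\partial^\alpha\hat\phi(k)|\le C_\alpha\langle k\rangle^{\sigma-3-|\alpha|}\ \text{ for all }\alpha,\qquad |\hat\phi(k)|\ge c|k|^{\sigma-3}\ \text{ for large }|k|.\tag{2.1}$$

For $0<\sigma<1$, examples are $\pm|x|^{-\sigma}e^{-|x|}$ and smooth radial truncations of $\pm|x|^{-\sigma}$. The potential of [16, 17], with $\hat\phi=\langle k\rangle^{-3}$, has $\sigma=0$. So does the screened and regularized Coulomb potential $\hat\phi=\langle k\rangle^{-2}\langle bk\rangle^{-1}$ for fixed $b>0$. At $\sigma=1$ the constant $\Lambda$ would diverge.

**Definition 2.2.** The space $H^n_\ell$ has the norm

$$\|u\|_{H^n_\ell}^2=\sum_{|\alpha|\le n}\big\|\langle v\rangle^{\ell-|\alpha|}\partial_{x,v}^\alpha u\big\|_{L^2(\mathbb T^3\times\mathbb R^3)}^2 .$$

A solution $f\ge0$ of (1.2) on $[0,T]$ is *regular* if it is continuous in time with values in the Schwartz space of $\mathbb T^3\times\mathbb R^3$, and there are a ball $B\subset\mathbb R^3$ and $c_0>0$ such that $f\ge c_0$ on $[0,T]\times\mathbb T^3\times B$.

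Integrating the second equation of (1.3) along characteristics gives $g_\varepsilon=G_\varepsilon[f_\varepsilon,f_\varepsilon]$, where

$$G_\varepsilon[h,u]=\int_0^{t/\varepsilon}\nabla\phi(y-\tau w)\cdot S_\varepsilon[h,u](t-\varepsilon\tau,\,x-\varepsilon\tau v,\,v,\,y-\tau w,\,w)\,d\tau .$$

Its formal limit is Bogolyubov's functional

$$G_0[h,u]=\Big(\int_0^\infty\nabla\phi(y-\tau w)\,d\tau\Big)\cdot S_0[h,u].$$

For $\varepsilon\ge0$ set $J_\varepsilon[h,u]=\iint\nabla\phi(y)\,G_\varepsilon[h,u]\,dy\,dw$. Then (1.2) reads $Df=\nabla_v\cdot J_0[f,f]$; see (3.6) below. The system (1.3) becomes the non-Markovian equation

$$Df_\varepsilon=\nabla_v\cdot J_\varepsilon[f_\varepsilon,f_\varepsilon]+\delta\,\mathcal E[f_\varepsilon]\cdot\nabla_vf_\varepsilon .\tag{2.2}$$

We treat $\varepsilon$ and $\delta$ as independent parameters.

**Theorem 2.3.** *Let $\phi$ satisfy (2.1), and let $f$ be a regular solution of (1.2) on $[0,T]$. Let $n\ge18$ and $\ell\ge n+11$. There are $\varepsilon_0,C>0$ with the following property. If*

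$$0<\varepsilon\le\varepsilon_0,\qquad0\le\delta\le\varepsilon_0,\qquad\|u_0\|_{H^n_\ell}\le\varepsilon_0,$$

*then (2.2) has a unique solution $f_\varepsilon\in L^\infty(0,T;H^n_\ell)$ with datum $f(0)+u_0$, and*

$$\sup_{0\le t\le T}\|f_\varepsilon(t)-f(t)\|_{H^n_\ell}\le C\big(\varepsilon+\delta+\|u_0\|_{H^n_\ell}\big).\tag{2.3}$$

**Theorem 2.4.** *Under the same assumptions, the pair correlation obeys Bogolyubov's ansatz:*

$$\int_0^T\sup_{x,v}\ \langle v\rangle^{11}\iint|\nabla\phi(y)|\,\big|g_\varepsilon-G_0[f,f]\big|\,dy\,dw\,dt\le C\big(\varepsilon+\delta+\|u_0\|_{H^n_\ell}\big).$$

**Remark 2.5.** The proofs use only finitely many derivatives and moments of $f$. They therefore apply to the local solutions of [12] for large, smooth, positive data with Gaussian decay. They also apply, for every $T$, to Guo's global solutions near a Maxwellian [10], taken with a sufficiently high Sobolev index. We make no claim about uniformity as $T\to\infty$, or about potentials smoother than (2.1) allows.

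### 2.2 Elementary properties of the memory term

From now on $n$ and $\ell$ are as in Theorem 2.3, and $\varepsilon,\delta\le1$. Constants may depend on $\phi,f,T,n,\ell$.

Take a dyadic decomposition $\phi=\sum_{j\ge0}\phi_j$ in frequency. By (2.1),

$$\nabla\phi_j(y)=2^{j(1+\sigma)}F_j(2^jy),\qquad (F_j)_j\text{ bounded in the Schwartz space}.\tag{2.4}$$

Hence $|\nabla\phi(y)|\le C|y|^{-1-\sigma}\langle y\rangle^{-10}$. Since $2\sigma-1<\sigma<1$, the function

$$\kappa^*(z)=\int|\nabla\phi(y+z)|\,|\nabla\phi(y)|\,\langle y\rangle\,dy$$

satisfies

$$\kappa^*(z)\le C|z|^{-\sigma}\langle z\rangle^{-3},\qquad\int_0^\infty\tau^i\kappa^*(\tau w)\,d\tau\le C|w|^{-1-i}\quad(i=0,1).\tag{2.5}$$

Let $Z$ denote any of the six vector fields $\partial_{x_i}$ and $\partial_{v_i}+t\partial_{x_i}$. They commute with each other and with $D$, $\nabla_v$ and $\Delta=\Delta_{x,v}$. Put

$$\lambda_\alpha=\langle v\rangle^{\ell-|\alpha|},\qquad\|u\|_n^2=\sum_{|\alpha|\le n}\|\lambda_\alpha Z^\alpha u\|_{L^2}^2 .$$

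This norm is equivalent to that of $H^n_\ell$, uniformly for $t\in[0,T]$. Each $\partial_{v_i}$ is a combination of the fields $Z$ with bounded coefficients.

**Lemma 2.6.**

*(a) $ZJ_\varepsilon[h,u]=J_\varepsilon[Zh,u]+J_\varepsilon[h,Zu]$ for $\varepsilon\ge0$, and $Z\mathcal E[h]=\mathcal E[Zh]$.*

*(b) If $|h|+|\nabla_vh|\le\langle v\rangle^{-4}$ and $|u|+|\nabla_vu|\le\langle v\rangle^{-k}$ on $[0,t]$, then*

$$\iint|\nabla\phi(y)|\,|G_\varepsilon[h,u]|\,dy\,dw\le C\min\{1,(t/\varepsilon)^{1-\sigma}\}\,\langle v\rangle^{-k}.$$

*(c) There is $\varpi\in L^1(0,\infty)$ such that, if $h$ and $u$ are of the form $Z^\alpha f$, then for every $k$*

$$\iint|\nabla\phi(y)|\,\big|(G_\varepsilon-G_0)[h,u]\big|\,dy\,dw\le C\big(\varepsilon+\varpi(t/\varepsilon)\big)\langle v\rangle^{-k},$$

*where $C$ also depends on $k,h,u$.*

*Proof.* (a) Let $b$ and $w$ be fixed vectors. Applying $\partial_{v_i}+t\partial_{x_i}$ to $h(s,x-(t-s)v-b,v-w)$ gives $(\partial_{v_i}+s\partial_{x_i})h$ at the same point. The rest is Leibniz' rule and $\rho[\partial_{v_i}h]=0$.

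(b) Substitute $y\to y+\tau w$ and use (2.5).

(c) By (1.2), $\partial_tf$ is also a Schwartz function. Thus, for $\tau\le t/\varepsilon$,

$$\big|S_\varepsilon(t-\varepsilon\tau,x-\varepsilon\tau v,v,y,w)-S_0(t,x,v,w)\big|\le C\varepsilon(\tau+|y|)\langle v\rangle^{-k}\langle w\rangle^{-4}.$$

By (2.5), these $\tau$ contribute at most $C\varepsilon\langle v\rangle^{-k}\int(|w|^{-1}+|w|^{-2})\langle w\rangle^{-4}dw$. The remaining part of $G_0$ contributes at most $C\langle v\rangle^{-k}\varpi(t/\varepsilon)$, where

$$\varpi(r)=\int\langle w\rangle^{-4}\int_r^\infty\kappa^*(\tau w)\,d\tau\,dw.$$

This function is integrable by (2.5) with $i=1$. ∎

It follows that the consistency error

$$e_\varepsilon=\nabla_v\cdot(J_\varepsilon-J_0)[f,f]+\delta\,\mathcal E[f]\cdot\nabla_vf$$

satisfies

$$\int_0^T\|e_\varepsilon\|_n\,dt\le C(\varepsilon+\delta).\tag{2.6}$$

### 2.3 Strategy of the proofs

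We write $f_\varepsilon=f+u$ and add a viscosity $\gamma>0$:

$$Du-\gamma\Delta u=\nabla_v\cdot\big(J_\varepsilon[f_\varepsilon,u]+J_\varepsilon[u,f]\big)+\delta\big(\mathcal E[f_\varepsilon]\cdot\nabla_vu+\mathcal E[u]\cdot\nabla_vf\big)+e_\varepsilon.\tag{2.7}$$

We apply $Z^\alpha$ and test against $e^{-2At}\lambda_\alpha^2Z^\alpha u$, where $A$ is large. The argument has three parts.

1. The principal term yields a dissipation $\mathcal D$. This uses only that $Df_\varepsilon$ is bounded and that $f_\varepsilon$ is close to $f$ (Lemma 3.3).
2. Every other collision term is bounded by $\mathcal D^{1/2}$ times the norm of $u$ (Lemma 3.4).
3. The dissipation gives velocity averages an extra half derivative in $x$. This controls the mean-field term (Lemma 4.1).

The resulting estimate is uniform in $\varepsilon$, $\delta$ and $\gamma$. Together with (2.6), it gives both existence and convergence.

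### 2.4 A well-posedness result for the regularized problem

Let $X_{T_1}$ be the space of $u\in C([0,T_1];H^n_\ell)$ with $\nabla_{x,v}u\in L^2(0,T_1;H^n_\ell)$.

**Lemma 2.7.** *For fixed $\varepsilon,\gamma>0$ and $u_0\in H^n_\ell$, equation (2.7) has a local solution in $X_{T_1}$ with datum $u_0$. It can be continued, up to time $T$, as long as its norm in $X_{T_1}$ stays bounded.*

*Proof.* The usual energy estimate shows that the solution operator of $Du-\gamma\Delta u=\nabla_v\cdot F$ maps $(u_0,F)\in H^n_\ell\times L^2_tH^n_\ell$ boundedly to $X_{T_1}$. The right-hand side of (2.7) has this divergence form.

By (2.5), for scalar $H$,

$$\int\kappa^*(\tau w)|H(v-w)|\,dw\le C\tau^{-\sigma}\|\langle v\rangle^2H\|_{L^2_v}.$$

Use Lemma 2.6(a) and put the factor with fewer derivatives in $L^2_vL^\infty_x$. This gives

$$\|J_\varepsilon[h,u](t)\|_n\le C_\varepsilon\int_0^t(t-s)^{-\sigma}\big(\|h\|_n\|\nabla_vu\|_n+\|\nabla_vh\|_n\|u\|_n\big)(s)\,ds.$$

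Since $\nabla\phi\in L^1$, we also have $\|\mathcal E[h]u\|_n\le C_\varepsilon\|h\|_n\|u\|_n$.

On an interval of length $\tau$, the flux is therefore Lipschitz on bounded sets, with constant $O(\tau^{1-\sigma}+\tau^{1/2})$. The contraction principle applies. When we restart, the memory of the past is a given flux in $L^2_tH^n_\ell$. The length of each step thus depends only on a bound for the norm. ∎

## 3 The linear equation

We now regard the first argument of $J_\varepsilon$ as a given coefficient. Put $s=t-\varepsilon\tau$ and $x_s=x-\varepsilon\tau v$. Then $J_\varepsilon[h,u]=\mathcal A[h,\nabla_vu]-\mathcal B[h,u]$, where

$$\mathcal A[h,G]=\int_0^{t/\varepsilon}\!\!\iint\nabla\phi(y+\tau w)\,\big(\nabla\phi(y)\cdot G(s,x_s,v)\big)\,h(s,x_s-\varepsilon y,v-w)\,dy\,dw\,d\tau,$$

$$\mathcal B[h,G]=\int_0^{t/\varepsilon}\!\!\iint\nabla\phi(y+\tau w)\,\big(\nabla\phi(y)\cdot\nabla_vh(s,x_s-\varepsilon y,v-w)\big)\,G(s,x_s,v)\,dy\,dw\,d\tau.$$

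The argument $G$ is a vector in $\mathcal A$ and a scalar in $\mathcal B$.

### 3.1 The kernel in Laplace variables

For $\operatorname{Re}\zeta\ge0$, $w\neq0$ and $\xi\in\mathbb R^3$, define

$$\kappa(z,\xi)=\int\nabla\phi(y+z)\otimes\nabla\phi(y)\,e^{-i\xi\cdot y}\,dy,\qquad K(\zeta,w,\xi)=\int_0^\infty e^{-\zeta\tau}\kappa(\tau w,\xi)\,d\tau.$$

Set $\Theta(r)=\langle r\rangle^{\sigma-1}$.

**Lemma 3.1.** *Uniformly in $\xi$,*

$$|K(\zeta,w,\xi)|+|w|\,|\nabla_wK(\zeta,w,\xi)|\le C|w|^{-1}\Theta(|\zeta|/|w|).\tag{3.1}$$

*Proof.* By scaling we may take $|w|=1$. Let $\kappa_{jl}$ and $K_{jl}$ be formed with $\phi_j$ in the first factor and $\phi_l$ in the second. Write $j_+=\max(j,l)$ and $j_-=\min(j,l)$. By (2.4), for $m\le3$,

$$|\nabla_z^m\kappa_{jl}|\le C\,2^{mj_+}M\,\langle2^{j_-}z\rangle^{-10},\qquad M=2^{(\sigma-2)j_++(\sigma+1)j_-}.$$

Estimate directly, or integrate by parts once in $\tau$. This gives

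$$|K_{jl}|\le CM2^{-j_-}\min\{1,2^{j_+}/|\zeta|\}\le C\,2^{(\sigma-1)j_+}\,\Theta(|\zeta|),$$

which is summable in $j$ and $l$.

Next, $\nabla_wK_{jl}=\int_0^\infty e^{-\zeta\tau}\tau(\nabla_z\kappa_{jl})(\tau w,\xi)\,d\tau$. The integrand vanishes at $\tau=0$, so two integrations by parts gain $|\zeta|^{-2}$:

$$|\nabla_wK_{jl}|\le CM2^{j_+-2j_-}\min\{1,4^{j_+}/|\zeta|^2\}=C\,2^{(\sigma-1)(j_++j_-)}\min\{1,4^{j_+}/|\zeta|^2\}.$$

The sum over $j_-$ converges. The sum over $j_+$ is at most $C\Theta(|\zeta|)$, because $-2<\sigma-1<0$. ∎

The matrix $K(\zeta,w,0)$ is symmetric, and $K(\bar\zeta,w,0)=\overline{K(\zeta,w,0)}$. Let $\mu(v)=\langle v\rangle^{-11}$ and

$$R(\zeta,w)=\operatorname{Re}K(\zeta,w,0),\qquad R_B(\zeta,v)=\int_BR(\zeta,v-v')\,dv',\qquad R_\mu(\zeta,v)=\int\mu(v')R(\zeta,v-v')\,dv'.$$

**Lemma 3.2.** *For $\operatorname{Re}\zeta>0$ we have $R\ge0$ and, as quadratic forms on $\mathbb C^3$,*

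$$R_\mu(\zeta,v)\le C_BR_B(\zeta,v),\qquad R_B(\zeta,v)\ge c\,\langle v\rangle^{-3}\,\Theta\big(|\zeta|/\langle v\rangle\big)^2.\tag{3.2}$$

*Moreover, for $U\in\mathbb C^3$,*

$$|K(\zeta,w,\xi)^TU|\le C\big(|w|^{-1/2}+|\xi|(\operatorname{Re}\zeta)^{-1/2}\big)\,\langle R(\zeta,w)U,U\rangle^{1/2}.\tag{3.3}$$

*Proof.* By Plancherel's theorem, $K(\zeta,w,0)=\int k\otimes k\,\hat\phi^2\,(\zeta-ik\cdot w)^{-1}dk$. For $\zeta=\zeta_1+i\zeta_2$ this gives

$$R(\zeta,w)=\int_{\mathbb R}\frac{\zeta_1\,\Sigma(\theta,w)}{\zeta_1^2+(\zeta_2-\theta)^2}\,d\theta,\qquad\Sigma(\theta,w)=\frac1{|w|}\int_{\{k\cdot w=\theta\}}k\otimes k\,\hat\phi^2\,dS(k).\tag{3.4}$$

Integrating over the plane and using (2.1), we find

$$\begin{aligned}\langle\Sigma(\theta,w)U,U\rangle&\simeq\frac{\Theta(\theta/|w|)^2}{|w|}\Big(|\Pi_w^\perp U|^2+\frac{\theta^2}{|w|^2+\theta^2}|\Pi_wU|^2\Big)\\&=|w|^{1-2\sigma}(|w|^2+\theta^2)^{\sigma-2}\big(|w\wedge U|^2+\theta^2|U|^2\big),\end{aligned}\tag{3.5}$$

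where $\Pi_w=I-\Pi_w^\perp$. Letting $\zeta\to0$ in (3.4) identifies the Landau kernel:

$$K(0,w,0)=\pi\Sigma(0,w)=a(w).\tag{3.6}$$

The Poisson kernel in (3.4) gives mass at least $c$ to the set $\{|\zeta|/2\le|\theta|\le2|\zeta|\}$. Indeed, for $\zeta_2\ge0$ this set contains $[\zeta_2+\zeta_1/2,\zeta_2+\zeta_1]$, and the case $\zeta_2<0$ is symmetric.

*Proof of (3.2).* Put

$$r(\theta,v)=\langle v\rangle^{1-2\sigma}(\langle v\rangle^2+\theta^2)^{\sigma-2}\big(|v\wedge U|^2+(1+\theta^2)|U|^2\big),$$

and note that $r(\theta,v)\ge\langle v\rangle^{-3}\Theta(\theta/\langle v\rangle)^2|U|^2$.

For each $v$, the ball $B$ contains a ball $B'$, of one quarter its radius, on which $|v-v'|\simeq\langle v\rangle$. Also

$$\int_{B'}|(v-v')\wedge U|^2dv'\ge c\big(|v\wedge U|^2+|U|^2\big).$$

Hence $\int_B\langle\Sigma(\theta,v-v')U,U\rangle\,dv'\ge c\,r(\theta,v)$.

Conversely, let $w=v-v'$. If $|w|\ge1$, then $c\langle v\rangle/\langle v'\rangle\le|w|\le\langle v\rangle\langle v'\rangle$, so (3.5) is at most $C\langle v'\rangle^7r(\theta,v)$. If $|w|\le1$, then

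$$\mu(v')\langle\Sigma U,U\rangle\le C\langle v\rangle^{-11}|w|^{-1}\Theta(\theta)^2|U|^2\le C|w|^{-1}r(\theta,v).$$

Thus $\int\mu(v')\langle\Sigma(\theta,v-v')U,U\rangle\,dv'\le Cr(\theta,v)$. Integrating these bounds against the Poisson kernel proves (3.2).

*Proof of (3.3).* Let $\nu=|\zeta|/|w|$. By rotational symmetry, $K(\zeta,w,0)=K_\perp\Pi_w^\perp+K_\parallel\Pi_w$. By (2.5) and (3.6), $|K_\parallel|\le C|\zeta|\,|w|^{-2}$. Together with (3.1), this yields

$$|K_\perp|\le C|w|^{-1}\Theta(\nu),\qquad|K_\parallel|\le C|w|^{-1}\min(1,\nu)\,\Theta(\nu).$$

On the other hand, (3.4) and (3.5) give

$$R\ge c|w|^{-1}\Theta(\nu)^2\big(\Pi_w^\perp+\min(1,\nu)^2\Pi_w\big).$$

This proves (3.3) for $\xi=0$.

For general $\xi$, let $\psi(y)=\int_0^\infty e^{-\zeta\tau}\nabla\phi(y+\tau w)\cdot U\,d\tau$. Plancherel's theorem gives $\zeta_1\|\psi\|_{L^2}^2=\langle RU,U\rangle$. Therefore

$$\big|(K(\zeta,w,\xi)-K(\zeta,w,0))^TU\big|=\Big|\int\psi\,\nabla\phi\,(e^{-i\xi\cdot y}-1)\,dy\Big|\le|\xi|\,\big\||y|\nabla\phi\big\|_{L^2}\,\zeta_1^{-1/2}\langle RU,U\rangle^{1/2}.$$

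Since $|y|\nabla\phi\in L^2$, the proof is complete. ∎

### 3.2 Coercivity

Fix $A\ge1$ and $T_1\le T$. **All constants below are independent of $A$, $T_1$, $\varepsilon$, $\delta$ and $\gamma$.** Set

$$(U,W)_A=\int_0^{T_1}\!\!\iint e^{-2At}\,U\cdot W\,dx\,dv\,dt,\qquad\|U\|_A^2=(U,U)_A.$$

Let $U^\#(t,x,v)=U(t,x+tv,v)$ for $t\in[0,T_1]$, and $U^\#=0$ otherwise. Write

$$\tilde U(\omega,x,v)=\int e^{-(A+i\omega)t}U^\#(t,x,v)\,dt,\qquad\zeta=\varepsilon(A+i\omega).$$

The *dissipation* of a vector field $U$ is

$$\mathcal D(U)=\int d_U(v)^2\,dv,\qquad d_U(v)^2=\frac1{2\pi}\iint\langle R_B(\zeta,v)\tilde U,\tilde U\rangle\,d\omega\,dx.$$

By (3.1), $\mathcal D(U)\le C\|U\|_A^2$. Put $b_0=c_0/(2C_B)$.

**Lemma 3.3 (Comparison principle).** *Let $h$ be locally Lipschitz, with $|h|+|Dh|\le M\mu$ on $[0,T_1]$. For every real $U\in L^2$,*

$$|(U,\mathcal A[h,U])_A|\le CM\,\mathcal D(U).\tag{3.7}$$

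*If in addition $h\ge c_0\mathbb 1_B-\frac12b_0\mu$ and $A\ge M/b_0$, then*

$$(U,\mathcal A[h,U])_A\ge\tfrac12c_0\,\mathcal D(U).\tag{3.8}$$

*Proof.* Fix $x,v,w$ and define

$$\Psi(s,y)=\int_0^\infty e^{-2A(s+\varepsilon\tau)}\nabla\phi(y+\tau w)\cdot U^\#(s+\varepsilon\tau,x,v)\,d\tau,$$

$$m(s,y)=h(s,x+sv-\varepsilon y,v-w).$$

After the substitutions $x\to x+tv$ and $t=s+\varepsilon\tau$, the form $(U,\mathcal A[h,U])_A$ is the integral over $x,v,w$ of

$$I[h]=\int_0^{T_1}\!\!\int\Psi\,(\nabla\phi\cdot U^\#)\,m\,dy\,ds.$$

All integrals converge absolutely, by (2.5) and Young's inequality.

Let $\mathcal X=\varepsilon\partial_s+w\cdot\nabla_y$. Then

$$\mathcal X\Psi=-e^{-2As}\,\nabla\phi\cdot U^\#,\qquad\Psi(T_1,\cdot)=0,\qquad\mathcal Xm=\varepsilon\,(Dh)(s,x+sv-\varepsilon y,v-w).$$

The last identity holds because the characteristics of $\mathcal X$ follow the free trajectory of the collision partner. Hence $I[h]=-\frac12\iint e^{2As}m\,\mathcal X(\Psi^2)\,dy\,ds$. Integrating by parts along almost every characteristic gives

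$$I[h]=\frac\varepsilon2\int h\,\Psi^2\Big|_{s=0}dy+\varepsilon A\int_0^{T_1}\!\!\int e^{2As}\Big(h+\frac{Dh}{2A}\Big)\Psi^2\,dy\,ds,\tag{3.9}$$

where $h$ and $Dh$ are evaluated at $(s,x+sv-\varepsilon y,v-w)$.

The function $\Psi$ does not depend on $h$. Consequently, suppose that $h$ and $h+Dh/(2A)$ both lie between two functions $h_-(v')$ and $h_+(v')$ of the velocity alone. Then

$$h_-(v-w)\,I[1]\le I[h]\le h_+(v-w)\,I[1].$$

By Plancherel's theorem in time and the symmetry of $K(\zeta,w,0)$,

$$I[1]=\frac1{2\pi}\int\langle R(\zeta,w)\tilde U,\tilde U\rangle\,d\omega.$$

For (3.7), take $h_\pm=\pm M\mu$. For (3.8), take $h_-=c_0\mathbb 1_B-b_0\mu$. In both cases, integrate in $x,v,w$ and use $R_\mu\le C_BR_B$. ∎

### 3.3 The lower order terms

Let $h_p$, $p\in\mathbb Z^3$, be the Fourier coefficients of $h$ in $x$, and put

$$[h](v)=\sum_p\langle p\rangle\sup_{s\le T_1}|h_p(s,v)|.$$

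Using five derivatives in $x$ and two in $v$, Sobolev's inequality gives

$$\sup_v\langle v\rangle^k[h](v)\le C\sup_{s\le T_1}\sum_{|\beta|\le7}\|\langle v\rangle^kZ^\beta h(s)\|_{L^2}.\tag{3.10}$$

**Lemma 3.4.** *Let $\mathcal C$ be either $\mathcal A$ or $\mathcal B$. Then*

$$|(U,\mathcal C[h,G])_A|\le C\,\mathcal D(U)^{1/2}\,\sup_v\big(\langle v\rangle^{11}[h]\big)\,\|G\|_A,\tag{3.11}$$

$$|(U,\mathcal C[h,G])_A|\le C\,\mathcal D(U)^{1/2}\,\|\langle v\rangle^3h\|_A\,\sup_v\big(\langle v\rangle^4[G]\big).\tag{3.12}$$

*Proof.* We normalize the suprema to be $1$. For a function $H$, write $|H|_v=\|e^{-As}H(\cdot,\cdot,v)\|_{L^2((0,T_1)\times\mathbb T^3)}$. Expanding $h$ in its Fourier series gives

$$(U,\mathcal A[h,G])_A=\sum_p\int e^{-As}\,h_p(s,v-w)\,e^{ip\cdot(x+sv)}\;W_p\cdot G^\#\,ds\,dx\,dw\,dv,\tag{3.13}$$

where

$$W_p(s,x,v,w)=\int_0^\infty e^{-\varepsilon A\tau}\kappa(\tau w,\varepsilon p)^T\,e^{-A(s+\varepsilon\tau)}U^\#(s+\varepsilon\tau,x,v)\,d\tau.$$

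The Fourier transform of $W_p$ in $s$ is $K(\bar\zeta,w,\varepsilon p)^T\tilde U$.

For $\mathcal B$, write $\nabla_vh_p(s,v-w)=-\nabla_w\big(h_p(s,v-w)\big)$ and integrate by parts in $w$. By (3.1), there is no boundary term at $w=0$. We obtain (3.13) with $W_p\cdot G^\#$ replaced by $(\nabla_w\cdot W_p)\,G^\#$.

Since $|w|\le\langle v\rangle\langle v-w\rangle$, we have $\Theta(|\zeta|/|w|)\le\langle v-w\rangle\,\Theta(|\zeta|/\langle v\rangle)$. Therefore (3.1) and (3.2) imply

$$\Big\|\sup_\xi|\nabla_w^iK(\bar\zeta,w,\xi)|\,|\tilde U|\Big\|_{L^2_{\omega,x}}\le C|w|^{-1-i}\langle v-w\rangle\langle v\rangle^{3/2}d_U(v),\qquad i=0,1.\tag{3.14}$$

*Proof of (3.11).* Bound $h_p$ by its supremum in time, and apply the Cauchy–Schwarz inequality in $(s,x)$. For $\mathcal B$, use (3.14) and

$$\int|w|^{-2}\langle v-w\rangle^{-10}dw\le C\langle v\rangle^{-2}.$$

The result is $C\int\langle v\rangle^{-1/2}d_U(v)|G|_v\,dv$, as required.

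For $\mathcal A$, use (3.3) instead. Here $|\xi|(\operatorname{Re}\zeta)^{-1/2}=|p|(\varepsilon/A)^{1/2}\le|p|$, so we get the bound

$$C\int|G|_v\int\mu(v-w)\big(1+|w|^{-1/2}\big)\Big(\iint\langle R(\zeta,w)\tilde U,\tilde U\rangle\,d\omega\,dx\Big)^{1/2}dw\,dv.$$

The Cauchy–Schwarz inequality in $w$ and $R_\mu\le C_BR_B$ bound this by $C\int|G|_v\,d_U(v)\,dv$.

*Proof of (3.12).* Expand also $G^\#=\sum_qG_q(s,v)e^{iq\cdot(x+sv)}$. The integral over $x$ in (3.13) then selects the mode $-p-q$ of $U^\#$. Bound $G_q$ by its supremum in time, and apply the Cauchy–Schwarz inequality in $(s,p)$. Since the multiplier bound in (3.14) is independent of $p$, both forms are at most

$$C\int\langle v\rangle^{3/2}[G](v)\,d_U(v)\int\big(|w|^{-1}+|w|^{-2}\big)\langle v-w\rangle\,|h|_{v-w}\,dw\,dv.$$

Split the inner integral at $|w|=1$. By Young's inequality, the part $|w|\le1$ is bounded in $L^2_v$ by $C\|\langle v\rangle^3h\|_A$. The other part obeys the same bound in $L^\infty_v$. Finally, $\langle v\rangle^{3/2}[G]\le\langle v\rangle^{-5/2}$, which belongs to $L^2\cap L^\infty$. ∎

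**Corollary 3.5.** *If $[h]+|Dh|\le M\mu$, then $\|\mathcal A[h,U]\|_A\le CM\,\mathcal D(U)^{1/2}$.*

*Proof.* Polarizing (3.7) gives

$$|(W,\mathcal A[h,U])_A+(U,\mathcal A[h,W])_A|\le CM\,\mathcal D(U)^{1/2}\mathcal D(W)^{1/2}.$$

Estimate the second term on the left by (3.11), and use $\mathcal D(W)\le C\|W\|_A^2$. ∎

## 4 A priori estimate for the nonlinear problem

### 4.1 Velocity averages

Let $\mathfrak m$ be the Fourier multiplier in $x$ with symbol $\mathfrak m(p)=|p|^{1/2}\langle\varepsilon p\rangle^{-1}$. By (2.1),

$$|\mathcal E[h]_p|\le C\,\mathfrak m(p)^2\,|\rho[h]_p|.\tag{4.1}$$

Write $\|H\|_{A,2}=\|\langle v\rangle^2H\|_A$.

**Lemma 4.1.** *Suppose that on $[0,T_1]$*

$$D\psi=\nabla_v\cdot F+H_1+H_2,\qquad\nabla_v\psi=W_0+\varepsilon DW_1,\qquad W_1|_{t=0}=0.$$

*Then*

$$\begin{aligned}\|\mathfrak m\rho[\psi]\|_A\le C\Big(&\|\langle v\rangle^2\psi(0)\|_{L^2}+\|(F,W_0,W_1)\|_{A,2}+\int_0^{T_1}e^{-At}\|\langle v\rangle^2\langle\varepsilon\nabla_x\rangle^{-1}H_1\|_{L^2}\,dt\\&+\|\langle\nabla_x\rangle^{-1/2}(H_2,\nabla_vH_2)\|_{A,2}\Big).\end{aligned}$$

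*Proof.* Fix $p\ne0$ and write $\hat b(t,\eta)=\int e^{-i\eta\cdot v}b_p(t,v)\,dv$. Plancherel's theorem, applied to the marginal of $b_p$ in the direction of $p$, gives

$$\int_{\mathbb R}|\hat b(t,sp)|^2ds\le C|p|^{-1}\|\langle v\rangle^2b_p(t)\|_{L^2_v}^2.\tag{4.2}$$

By the Cauchy–Schwarz inequality, for any kernel $k$,

$$\Big\|\int_0^t|k(s)|\,|\hat b(t-s,sp)|\,ds\Big\|_A\le C|p|^{-1/2}\|k\|_{L^2}\|b_p\|_{A,2}.\tag{4.3}$$

Let $\vartheta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $L=|p|^{2/3}$. Since $\frac{d}{ds}\hat\psi(t-s,sp)=-\widehat{D\psi}(t-s,sp)$,

$$\rho[\psi]_p(t)=\vartheta(Lt)\hat\psi(0,tp)+\int_0^t\vartheta(Ls)\widehat{D\psi}(t-s,sp)\,ds-\int_0^tL\vartheta'(Ls)\hat\psi(t-s,sp)\,ds.$$

We estimate the contributions in turn.

- The datum and $H_1$ gain $|p|^{-1/2}$, by (4.2) and Minkowski's inequality.
- For $\nabla_v\cdot F$, use (4.3) with $k=|p|s\,\vartheta(Ls)$. Here $\|k\|_{L^2}=C|p|L^{-3/2}=C$.
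- For $H_2$, use $|\hat H_2(\eta)|\le C\langle\eta\rangle^{-1}(|\hat H_2|+|\widehat{\nabla_vH_2}|)$ and (4.3) with $k=\langle sp\rangle^{-1}$. This gains $|p|^{-1}$.
- In the last integral, write $\hat\psi(\cdot,sp)=p\cdot\widehat{\nabla_v\psi}(\cdot,sp)/(is|p|^2)$. The resulting kernel $k=L\vartheta'(Ls)/(s|p|)$ has $\|k\|_{L^2}=CL^{3/2}/|p|=C$, which handles $W_0$. For $\varepsilon DW_1$, integrate by parts in $s$. The boundary terms vanish, and $\|\varepsilon k'\|_{L^2}\le C\varepsilon L\le C\langle\varepsilon p\rangle$.

Multiply by $\mathfrak m(p)$ and take the $\ell^2$ norm in $p$. ∎

### 4.2 The energy estimate

**Theorem 4.2.** *There are $r_0,\delta_0,C_*>0$ with the following property. Let $0<\varepsilon\le1$, $0\le\delta\le\delta_0$ and $0<\gamma\le\varepsilon^2$. Let $u\in X_{T_*}$, with $T_*\le T$, solve (2.7) and satisfy $\sup_{t\le T_*}\|u\|_n\le r_0$. Then*

$$\sup_{t\le T_*}\|u\|_n^2+\gamma\int_0^{T_*}\|\nabla_{x,v}u\|_n^2\,dt\le C_*\big(\|u(0)\|_n+\varepsilon+\delta\big)^2.\tag{4.4}$$

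*Proof.* We take $r_0\le1$ and fix $T_1\le T_*$. Write

$$u_\alpha=Z^\alpha u,\qquad N^2=\int_0^{T_1}e^{-2At}\|u\|_n^2\,dt.$$

*Step 1: Pointwise bounds.* By Sobolev's inequality, $|\partial_{x,v}^\beta u|\le Cr_0\langle v\rangle^{7-\ell}$ for $|\beta|\le3$. The function $f_\varepsilon=f+u$ solves (2.2) with the additional term $\gamma\Delta u$. Lemma 2.6(a),(b) therefore gives

$$\sum_{|\beta|\le3}|\partial_{x,v}^\beta f_\varepsilon|+|Df_\varepsilon|+|\nabla_vDf_\varepsilon|\le C\langle v\rangle^{7-\ell}\le C\mu.\tag{4.5}$$

By (3.10) and $\ell\ge n+11$, we also have $[Z^\beta f_\varepsilon]\le C\mu$ for $|\beta|\le n-7$.

Choose $r_0$ so small that $|u|\le\frac12b_0\mu$. Then $f_\varepsilon\ge c_0\mathbb 1_B-\frac12b_0\mu$. Hence (3.8) holds with $h=f_\varepsilon$ for all $A\ge A_0$, where $A_0$ is a constant.

*Step 2: The collision terms.* Fix $|\alpha|\le n$. Write $\lambda=\lambda_\alpha$ and

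$$V_\alpha=\lambda^{-1}\nabla_v(\lambda^2u_\alpha)=\lambda\nabla_vu_\alpha+2u_\alpha\nabla_v\lambda.$$

We claim that

$$\lambda Z^\alpha\big(J_\varepsilon[f_\varepsilon,u]+J_\varepsilon[u,f]\big)=\mathcal A[f_\varepsilon,V_\alpha]+\mathcal R_\alpha,\qquad|(W,\mathcal R_\alpha)_A|\le C\,\mathcal D(W)^{1/2}N\tag{4.6}$$

for all $W\in L^2$. The weight $\lambda$ can be moved into the second argument of $\mathcal A$ and $\mathcal B$. By Lemma 2.6(a), $\mathcal R_\alpha$ is then a sum of the following terms, where $\alpha_1+\alpha_2=\alpha$.

1. The terms $-2\mathcal A[f_\varepsilon,u_\alpha\nabla_v\lambda]$ and $-\mathcal B[f_\varepsilon,\lambda u_\alpha]$. Apply (3.11).
2. The terms $\lambda J_\varepsilon[Z^{\alpha_1}f_\varepsilon,u_{\alpha_2}]$ with $1\le|\alpha_1|\le n-7$, and $\lambda J_\varepsilon[Z^{\alpha_1}f,u_{\alpha_2}]$ with $|\alpha_1|\ge n-6$. Apply (3.11). Since $|\alpha_2|+1\le|\alpha|$, we have $\|\lambda u_{\alpha_2}\|_A+\|\lambda\nabla_vu_{\alpha_2}\|_A\le CN$.
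3. The terms $\lambda J_\varepsilon[u_{\alpha_1},u_{\alpha_2}]$ with $|\alpha_1|\ge n-6\ge12$. Apply (3.12). By (3.10), we need $|\alpha_2|+8$ derivatives of $u$ with weight $\langle v\rangle^{\ell-|\alpha|+4}$. These are controlled by $\sup_t\|u\|_n\le1$, because $|\alpha_2|+8\le|\alpha|-4$.
4. The terms $\lambda J_\varepsilon[u_{\alpha_1},Z^{\alpha_2}f]$. Apply (3.12).

This proves (4.6). In particular, $\|\mathcal R_\alpha\|_A\le CN$.

*Step 3: The mean-field terms that lose no derivative.* For $r=2$ and $r=\infty$ we have $\|\mathcal E[h]\|_{L^r_x}\le C\|\nabla_x\rho[h]\|_{L^r_x}$. Apply Leibniz' rule to the mean-field terms in (2.7). A factor $\mathcal E[u_{\alpha_1}]$ is put in $L^\infty_x$ if $|\alpha_1|\le n-3$ and it multiplies a derivative of $u$. Otherwise it is put in $L^2_x$, which is possible for $|\alpha_1|\le n-1$, and the other factor is put in $L^2_vL^\infty_x$. We obtain

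$$Du_\alpha-\gamma\Delta u_\alpha=\nabla_v\cdot\mathcal F+\mathcal G+Z^\alpha e_\varepsilon+\mathbb 1_{|\alpha|=n}\,\delta\,\mathcal E[u_\alpha]\cdot\nabla_vf_\varepsilon,\tag{4.7}$$

where $\|\lambda\mathcal G\|_A\le CN$ and

$$\lambda\mathcal F=\mathcal A[f_\varepsilon,V_\alpha]+\mathcal R_\alpha+\delta\,\mathcal E[f_\varepsilon]\,\lambda u_\alpha.$$

By Corollary 3.5,

$$\|\lambda\mathcal F\|_A\le C\big(\mathcal D(V_\alpha)^{1/2}+N\big).\tag{4.8}$$

*Step 4: The critical mean-field term.* Let $|\alpha|=n$ and

$$Y_\alpha=\|u(0)\|_n+\varepsilon+\delta+N+\mathcal D(V_\alpha)^{1/2}+\gamma^{1/2}\|\lambda\nabla_{x,v}u_\alpha\|_A.$$

Set $\chi_0=\lambda^{-1}$ and $\chi_i=\lambda\,\partial_{v_i}f_\varepsilon$ for $i=1,2,3$. Let $\chi$ be one of these functions. By (4.5), $D\chi$ and the $(x,v)$-derivatives of $\chi$ up to order two are all bounded by $C\langle v\rangle^{-11}$.

We apply Lemma 4.1 to $\psi=\chi\lambda u_\alpha$. By (4.7), its first hypothesis holds with

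$$\begin{aligned}F&=\chi\lambda\,(\mathcal F+\gamma\nabla_vu_\alpha),\qquad H_2=\delta\,\chi\lambda\,\mathcal E[u_\alpha]\cdot\nabla_vf_\varepsilon,\\H_1&=(D\chi)\lambda u_\alpha-\nabla_v(\chi\lambda)\cdot\mathcal F-\gamma\nabla_{x,v}(\chi\lambda)\cdot\nabla_{x,v}u_\alpha+\gamma\nabla_x\cdot(\chi\lambda\nabla_xu_\alpha)+\chi\lambda(\mathcal G+Z^\alpha e_\varepsilon).\end{aligned}$$

The terms $F$ and $H_1$ contribute at most $CY_\alpha$. Here we use (4.8), (2.6) and

$$\gamma|p|\langle\varepsilon p\rangle^{-1}\le\gamma/\varepsilon\le\gamma^{1/2}.$$

By (4.1), $\|\mathcal E[u_\alpha]\|_{H^{-1/2}_x}\le C\|\mathfrak m\rho[u_\alpha]\|_{L^2_x}$. Multiplication by a Lipschitz function is bounded on $H^{-1/2}_x$. So $H_2$ contributes at most $C\delta\|\mathfrak m\rho[u_\alpha]\|_A$.

For the second hypothesis, let $\bar V$ solve $(1+\varepsilon D)\bar V=V_\alpha$ with $\bar V(0)=0$, where $V_\alpha$ is extended by zero for $t>T_1$. Its Laplace transform along characteristics is $\tilde V_\alpha/(1+\zeta)$. Since $|1+\zeta|^{-1}\le\Theta(|\zeta|/\langle v\rangle)$, the bound (3.2) gives

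$$\|\langle v\rangle^{-3/2}\bar V\|_A\le C\,\mathcal D(V_\alpha)^{1/2}.$$

We can therefore take

$$W_1=\chi\bar V,\qquad W_0=(\chi-\varepsilon D\chi)\bar V+\big(\nabla_v(\chi\lambda)-2\chi\nabla_v\lambda\big)u_\alpha.$$

Both contribute at most $CY_\alpha$. Altogether,

$$\|\mathfrak m\rho[\chi\lambda u_\alpha]\|_A\le CY_\alpha+C\delta\,\|\mathfrak m\rho[u_\alpha]\|_A.$$

The last norm is finite, because $\mathfrak m$ is bounded for fixed $\varepsilon$. Taking $\chi=\chi_0$ and $\delta_0$ small, we absorb it. Thus $\|\mathfrak m\rho[\chi_i\lambda u_\alpha]\|_A\le CY_\alpha$ for $i=0,\dots,3$. By (4.1),

$$\delta\,\big|(\lambda^2u_\alpha,\mathcal E[u_\alpha]\cdot\nabla_vf_\varepsilon)_A\big|\le C\delta\,\|\mathfrak m\rho[u_\alpha]\|_A\sum_{i=1}^3\|\mathfrak m\rho[\chi_i\lambda u_\alpha]\|_A\le C\delta\,Y_\alpha^2.\tag{4.9}$$

*Step 5: Conclusion.* Test (4.7) against $e^{-2At}\lambda^2u_\alpha$. The flux gives $-(V_\alpha,\lambda\mathcal F)_A$. Its principal part is estimated by (3.8), and the part $\mathcal R_\alpha$ by (4.6). Its mean-field part is at most $CN^2$, after an integration by parts in $v$.

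Let $M_*=\sup_{t\le T_*}e^{-At}\|u(t)\|_n$. Sum over $\alpha$ and use (4.9), (2.6) and Young's inequality:

$$\begin{aligned}&\tfrac12e^{-2AT_1}\|u(T_1)\|_n^2+AN^2+\sum_{|\alpha|\le n}\Big(\frac{c_0}4\mathcal D(V_\alpha)+\frac\gamma2\|\lambda_\alpha\nabla_{x,v}u_\alpha\|_A^2\Big)\\&\qquad\le\tfrac12\|u(0)\|_n^2+CN^2+C\delta\sum_{|\alpha|=n}Y_\alpha^2+C(\varepsilon+\delta)M_*.\end{aligned}$$

The constant $C$ does not depend on $A$. Decrease $\delta_0$ so that the dissipative terms in $Y_\alpha^2$ are absorbed on the left. Then fix $A\ge A_0$ so large that all terms in $N^2$ are absorbed. Taking the supremum over $T_1\le T_*$ gives

$$M_*\le C\big(\|u(0)\|_n+\varepsilon+\delta\big).$$

The same inequality bounds the viscous term. Since $e^{AT}$ is now a fixed constant, (4.4) follows. ∎

## 5 Existence of solutions and Markovian limit

### 5.1 Solutions of the non-Markovian equation

*Proof of Theorem 2.3.* Choose $\varepsilon_0\le\delta_0$ so small that $\|u_0\|_n\le r_0/2$ and the right-hand side of (4.4) is at most $r_0^2/4$.

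For $0<\gamma\le\varepsilon^2$, let $u^\gamma$ be the solution from Lemma 2.7. By continuity and Theorem 4.2, $\|u^\gamma\|_n$ never reaches $r_0$, and the norm in $X_{T_1}$ stays bounded. Hence $u^\gamma$ exists on $[0,T]$ and satisfies (4.4).

By (4.5), the functions $u^\gamma$ are equi-Lipschitz in $(t,x,v)$ and decay uniformly in $v$. The Arzelà–Ascoli theorem and interpolation give a sequence $\gamma\to0$ along which $\langle v\rangle^{11}\partial_{x,v}^\beta u^\gamma$ converges uniformly for $|\beta|\le2$. By Lemma 2.6(a),(b), we can pass to the limit in (2.7). If $u$ is the limit, then $f_\varepsilon=f+u$ solves (2.2). The bound (2.3) follows by lower semicontinuity. The bounds of Step 1 also pass to the limit.

For uniqueness, let $f_*\in L^\infty(0,T;H^n_\ell)$ be another solution with the same datum. The difference $\bar u=f_\varepsilon-f_*$ solves

$$D\bar u=\nabla_v\cdot\big(J_\varepsilon[f_\varepsilon,\bar u]+J_\varepsilon[\bar u,f_*]\big)+\delta\big(\mathcal E[f_\varepsilon]\cdot\nabla_v\bar u+\mathcal E[\bar u]\cdot\nabla_vf_*\big).$$

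Test against $e^{-2At}\lambda^2\bar u$, with $\lambda=\langle v\rangle^3$. Treat $J_\varepsilon[f_\varepsilon,\bar u]$ by (3.8) and (3.11), and $J_\varepsilon[\bar u,f_*]$ by (3.12), as in Step 2. For the last term use $\|\mathcal E[\bar u]\|_{L^2_x}\le C\varepsilon^{-1}\|\lambda\bar u\|_{L^2}$. For all $A\ge A_0$ we find

$$A\|\lambda\bar u\|_A^2\le C(\varepsilon,f_*)\,\|\lambda\bar u\|_A^2.$$

Taking $A$ large gives $\bar u=0$. ∎

### 5.2 The limit of the correlations

*Proof of Theorem 2.4.* With $u=f_\varepsilon-f$, bilinearity gives

$$g_\varepsilon-G_0[f,f]=G_\varepsilon[f_\varepsilon,u]+G_\varepsilon[u,f]+(G_\varepsilon-G_0)[f,f].$$

The first two terms are bounded by Lemma 2.6(b), (2.3) and Sobolev's inequality. The third is bounded by Lemma 2.6(c), since $\int_0^T\varpi(t/\varepsilon)\,dt\le C\varepsilon$. ∎

**Remark 5.1.** The term $\varepsilon$ in (2.3) cannot be improved. Let $\delta=0$ and $u_0=0$, and suppose that $Q_0=\nabla_v\cdot J_0[f,f]|_{t=0}$ is nonzero at some point $(x,v)$. Lemma 2.6(a),(b) gives $|Df_\varepsilon|\le C(t/\varepsilon)^{1-\sigma}$. Hence

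$$(f_\varepsilon-f)(t,x+tv,v)=-t\,Q_0(x,v)+O\big(t^2+t\,(t/\varepsilon)^{1-\sigma}\big).$$

At $t=c\varepsilon$, with $c$ small and fixed, the difference is at least a positive multiple of $\varepsilon$.
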